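\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\BHOG}{\mathsf{BHOG}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\call}{\mathsf{call}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Exit}{\mathrm{Exit}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\dn}{^{\downarrow}}

\title{Bounds for Higher-Order Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

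\begin{document}
\maketitle

\begin{abstract}
Hague, Meyer, and Muskalla proved that inclusion games over order-$k$ recursion schemes, with a non-deterministic finite automaton as the specification, are $(k+1)\EXP$-complete.
We replace the finite automaton by a cost automaton and ask whether the existential player can keep the cost of the generated word below some bound.

We show that this problem is still $(k+1)\EXP$-complete if the scheme is safe relative to the letters that the automaton counts.
The hypothesis holds for all safe schemes, and for all schemes when there are no counters, so the result contains the original theorem.
We then show that the hypothesis cannot be dropped.
For every fixed cost automaton that is unbounded on its own language, the game is undecidable over schemes of order two.

It follows that model checking recursion schemes against alternating B-automata is undecidable, which answers a question of Barozzini, Clemente, Colcombet, and Parys.
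For safe order-$k$ schemes and one-way automata with hierarchical counters, we show that this problem is $k\EXP$-complete.
\end{abstract}

\section{Introduction}

An inclusion game models the synthesis of a controller for a recursive program.
Two players resolve the non-determinism of the program, and the existential player has to make sure that every terminating execution meets the specification.
Hague, Meyer, and Muskalla~\cite{HMM17} solved these games for programs given as higher-order recursion schemes and specifications given as non-deterministic finite automata.
Their main theorem says that the problem is $(k+1)\EXP$-complete for schemes of order $k\geq 1$.

A finite automaton can enforce a resource bound only if the bound is known in advance.
Often the bound is part of what should be synthesized: one looks for a controller with \emph{some} bound on its response time or its number of allocations.
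Such requirements are expressed by cost automata~\cite{Kirsten05,Colcombet09}, which assign a number to each accepted word.
In the resulting \emph{boundedness game}, the existential player wins if, for some $N$, she can avoid all words whose cost exceeds $N$.

The strongest earlier result we know of is due to Barozzini, Clemente, Colcombet, and Parys~\cite{BCCP22}.
They prove that model checking against alternating B-automata is decidable for schemes that satisfy the syntactic restriction of \emph{safety}.
They leave open whether safety can be dropped.
The theorem of~\cite{HMM17}, like Ong's theorem for parity automata~\cite{Ong06}, does not need it.

Our first result extends the theorem of~\cite{HMM17} to boundedness games with no increase in complexity (Theorem~\ref{thm:main}).
We impose safety only on those parts of the scheme that may produce a counted letter.
Without counters the requirement is void.
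The algorithm evaluates the uncounted parts in the finite domain of~\cite{HMM17}, and then lowers the order of the remaining scheme step by step.
Each step summarizes procedure calls and costs a single exponential.
The same steps show that model checking safe order-$k$ schemes against one-way alternating B-automata with hierarchical counters is $k\EXP$-complete (Corollary~\ref{cor:safe}).

One would like to have this result for all schemes.
Our second result shows that this is impossible (Theorem~\ref{thm:dichotomy}).
For a fixed cost automaton there are only two cases.
Either it is bounded on its own language, and the game is an ordinary inclusion game, or the game is undecidable at order two.
For instance, one cannot decide whether the existential player can bound the length of the generated word.
Order two is optimal, as schemes of order one are safe.
This answers the question of~\cite{BCCP22} negatively, and shows that their diagonal problem for trees is undecidable as well (Corollary~\ref{cor:undec}).

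The undecidability may be unexpected, because the scheme can only increment numbers and never inspects them.
We let a recursive procedure return pairs of numbers, and consider an inclusion-minimal set of results that the existential player can enforce.
By minimality, a recursive call acts as a universal quantifier over this set, while a return acts as a membership test.
The maximal elements of the set form a finite line, on which we simulate a two-counter machine.

\paragraph{Related Work.}
Decidability of boundedness games over safe schemes can be derived from~\cite{BCCP22} and the history-determinization of cost automata~\cite{CF16}.
The new parts of Theorem~\ref{thm:main} are the tight bound and the weaker hypothesis.
The proof in~\cite{BCCP22} also lowers the order, and then calls on a translation from two-way to one-way cost automata~\cite{BCKPV14}.
We replace that translation by a direct construction.
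It extends Walukiewicz's summary game for pushdown systems~\cite{Walukiewicz01} and, like~\cite{BCKPV14}, checks the declared summaries along a single branch.

Several other ingredients are known.
Lowering the order of a safe scheme goes back to Damm~\cite{Damm82} and to Knapik, Niwi\'nski, and Urzyczyn~\cite{KNU02}.
For parity conditions, Parys~\cite{Parys21} lowers the order of arbitrary schemes.
Determinizing cost conditions by way of $\omega$-automata is an idea of Colcombet and Fijalkow~\cite{CF16}.
Letting a player select runs of least score is due to Colcombet and L\"oding~\cite{CL08} and Boja\'nczyk~\cite{Bojanczyk15}.
We prove the versions we need.

Boundedness games on pushdown graphs were studied by Chatterjee and Fijalkow~\cite{ChF13}.
For unsafe schemes, the diagonal problem for \emph{words} is decidable~\cite{CPSW16}.
Uezato~\cite{Uezato26} recently constructed unsafe schemes whose languages are not context-sensitive.
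He too passes values to continuations and uses a global condition to make counter operations exact.
His condition concerns the names listed in one output word, and it yields hardness of a decidable membership problem.

\section{Preliminaries}\label{sec:prelim}

Let $[m]=\{1,\dots,m\}$, $\exp_0(n)=n$, and $\exp_{j+1}(n)=2^{\exp_j(n)}$.
The order $k$ is a constant, on which the polynomials written $\poly$ may depend.

\paragraph{Costs.}
A \emph{label} is a natural number.
The \emph{cost} of a finite or infinite sequence of labels is the supremum of all $n$ such that some finite infix has an odd maximum and contains this maximum $n$ times.
It is $0$ if no label is odd.
In terms of counters, label $2i-1$ increments counter $i$ and resets the smaller counters, label $2i$ resets the counters $1,\dots,i$, and the cost is the supremum of the counter values.

Inserting zeros does not change the cost.
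Neither does reversing a finite sequence or appending even labels to it.
A \emph{contraction} replaces disjoint finite infixes by their maxima, and does not increase the cost.

\paragraph{Cost Automata.}
A \emph{cost automaton} $A=(Q,\Sigma,\delta,q_0,Q_f)$ is a non-deterministic finite automaton whose transitions carry labels, $\delta\subseteq Q\times\Sigma\times\{0,\dots,d\}\times Q$, with $d$ in unary.
We write $L(A)$ for its language and $A(w)$ for the least cost of an accepting run on $w$, with $A(w)=\infty$ for $w\notin L(A)$.
The automaton is \emph{limited} if it is bounded on $L(A)$.
The model is also known as the hierarchical B-automaton, and it captures all regular cost functions over finite words~\cite{Colcombet09}.

\paragraph{Slices.}
A \emph{slice} over a finite set $Y$ is a subset of $Y\times\{0,\dots,d\}\times Y$.
A finite or infinite word of slices $\gamma_1\gamma_2\cdots$ describes a graph with an $\ell$-labeled edge from $(y,i-1)$ to $(y',i)$ for each $(y,\ell,y')\in\gamma_i$.
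The cost of the word is the supremum of the costs of all paths in this graph, wherever they start.
It can be tracked deterministically, cf.~\cite{CF16}.

\begin{lemma}\label{lem:det}
In time $2^{\poly(|Y|+d)}$ one can construct a deterministic automaton $\mathcal B$ that reads slices and outputs, for each of them, a label of value at most $\poly(|Y|+d)$, with the following property.
A set of words has bounded cost iff the set of their outputs has bounded cost.
\end{lemma}

Counters that are not hierarchically ordered are a special case.
Take the counters as $Y$, and put a loop labeled $1$, $2$, or $0$ on each counter that is incremented, reset, or left alone.
For a fixed number of counters, $\mathcal B$ has constant size.
Our upper bounds therefore also cover any fixed number of unordered counters.

\section{Recursion Schemes and Safety}\label{sec:schemes}

\emph{Kinds} are built from the ground kind $o$ by $\to$.
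The kind $o$ has order $0$, and the order of $\kappa_1\to\dots\to\kappa_r\to o$ exceeds the largest order of a $\kappa_i$ by one.
Terms are built by well-kinded application from variables, non-terminals, and terminals.
A terminal of arity $r$ has kind $o^r\to o$.
A \emph{scheme} has an initial non-terminal $S\colon o$ and finitely many rules $F\,x_1\dots x_r=e$, at least one per non-terminal, where $e$ is a ground term with variables among $x_1,\dots,x_r$.
Its order is the largest order of a non-terminal.
It is \emph{word-generating} if its terminals are letters $a\colon o\to o$ and an endmarker $\$\colon o$.

\paragraph{Safety.}
A kind is \emph{homogeneous} if its argument kinds are homogeneous and their orders do not increase from left to right.
A scheme is \emph{safe}~\cite{KNU02} if its kinds are homogeneous and no subterm in argument position contains a variable of smaller order than the subterm itself.

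\paragraph{Deterministic Schemes.}
We call a scheme \emph{deterministic} if it has one rule per non-terminal, each right-hand side starts with a terminal, and all terminals occur fully applied.
Outermost rewriting of $S$ then generates a possibly infinite tree of terminals.
The \emph{size} of a deterministic scheme is measured with equal subterms of a rule, and equal subkinds, shared.
Its \emph{width} $w_j$ is the largest number of order-$j$ arguments of any kind or subkind in it.

\paragraph{Transducers.}
A \emph{transducer} has a finite set of states $Z$ with an initial state.
For each $z\in Z$ and each input terminal $f$ of arity $r$, it has a finite term $\theta_{z,f}$ over output terminals and placeholders $\langle z',i\rangle\in Z\times[r]$, starting with a terminal.
In state $z$, it maps the tree $f\,t_1\dots t_r$ to $\theta_{z,f}$, with each $\langle z',i\rangle$ replaced by the image of $t_i$ in state $z'$.
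We use the usual product construction.

\begin{lemma}\label{lem:product}
Given a safe deterministic scheme and a transducer, one can construct in polynomial time a safe deterministic scheme of the same order that generates the image of the tree.
Each width is multiplied by $|Z|$.
\end{lemma}

\section{Higher-Order Boundedness Games}\label{sec:games}

\begin{definition}
A \emph{boundedness game} consists of a word-generating scheme $G$, a cost automaton $A$ over its letters, and an assignment of the non-terminals to the players $\Diamond$ and $\Box$.
\end{definition}

Plays are as in~\cite{HMM17}.
Starting from $S$, the owner of the outermost non-terminal chooses the rule that rewrites it.
A finite maximal play ends in a term $a_1(\cdots(a_n\,\$))$, which we read as the word $w=a_1\dots a_n$.
Player~$\Diamond$ \emph{wins with bound $N$} if she has a strategy under which every maximal play is infinite or produces a word $w$ with $A(w)\leq N$.

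\begin{quote}
\textsf{\textbf{Higher-Order Boundedness Game} ($\BHOG$)}\\
\textsf{Input:} A boundedness game.\\
\textsf{Question:} Is there an $N\in\N$ such that Player~$\Diamond$ wins with bound $N$?
\end{quote}

If all labels are $0$, this is the inclusion game of~\cite{HMM17}.
For a given $N$ it is also an inclusion game, since a finite automaton can store the counter values.
Hence $\BHOG$ is recursively enumerable.
On a positive instance, the least bound and a strategy can be found by trying $N=0,1,\dots$ with the algorithm of~\cite{HMM17}.

\paragraph{Relative Safety.}
A letter is \emph{counted} if some transition reading it has an odd label.
To single out terms that cannot produce counted letters, we use a second ground kind $\bar o$.
Kinds built from $\bar o$ alone are \emph{neutral}.
A kind $\kappa_1\to\dots\to\kappa_r\to o$ with $r\geq0$ is \emph{charged} if each $\kappa_i$ is neutral or charged.
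Terms and variables are called neutral or charged according to their kind.

An \emph{annotation} of $G$ replaces occurrences of $o$ by $\bar o$ so that every non-terminal and variable becomes neutral or charged, and the rules stay well-kinded under the following conventions.
The endmarker has kind $\bar o$.
Every letter has kind $o\to o$, and an uncounted letter may also be used at kind $\bar o\to\bar o$.
A term of kind $\bar o$ may be used where $o$ is expected.
Note that all subterms of a neutral term are neutral.

\begin{definition}
The scheme $G$ is \emph{safe for $A$} if it has an annotation in which
\begin{enumerate}
\item in every charged kind or subkind, the orders of the arguments do not increase from left to right, and
\item no charged subterm in argument position contains a charged variable of smaller order than the subterm itself.
\end{enumerate}
\end{definition}

A safe scheme is safe for every $A$, by annotating nothing.
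If no letter is counted, every scheme is safe for $A$, by making everything neutral.

\begin{example}
Let $A$ count the letter $\mathit{tick}$ but not $\mathit{log}$, and consider
\[
S=L\,\$,\qquad L\,x=T\,(C\,x)\mid L\,(\mathit{log}\ x),\qquad T\,f=f\,(\mathit{tick}\,(f\,\$)),\qquad C\,x\,y=x\mid y .
\]
The scheme is unsafe, because the first-order argument $C\,x$ contains the ground variable $x$.
It is safe for $A$, as witnessed by $L\colon\bar o\to o$ and $C\colon\bar o\to o\to o$.
\end{example}

Our two main results are the following.

\begin{theorem}\label{thm:main}
For every $k\geq1$, $\BHOG$ is $(k+1)\EXP$-complete for schemes of order at most $k$ that are safe for the given automaton.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Fix a cost automaton $A$.
If $A$ is limited, then $\BHOG$ for $A$ is decidable over all schemes.
Otherwise it is $\Sigma^0_1$-complete, already over schemes of order two.
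\end{theorem}

The first is developed in Sections~\ref{sec:framework} and~\ref{sec:solve}, and the second in Section~\ref{sec:undec}.

\section{Framework for Order Reduction}\label{sec:framework}

We first solve games in which the labels are written into the generated tree.
We include a parity condition, which requires no further effort.

\paragraph{Game Trees.}
For $d\geq 1$, a \emph{color} is an element of $C=\{0,\dots,d\}^2$, consisting of a label $\lab(c)$ and a \emph{priority}.
We write $0$ for $(0,0)$, and call the componentwise maximum $\sqcup$ the \emph{join}.
Sequences of colors are contracted by taking joins.
A \emph{game terminal} has an owner, a color, and arity at most two.
Larger finite choices are expressed by several nodes of color $0$.

A \emph{game tree} is a tree of game terminals.
A play starts at the root, and the owner of the current node picks a child.
The play \emph{sees} the colors of the nodes it leaves.
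It is \emph{$N$-winning} if the labels seen have cost at most $N$ and, moreover, it ends in a leaf of $\Box$ or it is infinite and the largest priority seen infinitely often is even.
Player~$\Diamond$ \emph{wins the tree} if, for some $N$, she has a strategy whose maximal plays are all $N$-winning.

\paragraph{Call Trees.}
A \emph{call tree} of width $m$ may also contain nodes $\call_r$ with $0\leq r\leq m$, whose children are numbered $0,\dots,r$, and leaves $\ret_i$ with $i\in[m]$.
These have color $0$.
From a call node $u$ the play moves to the child $u0$, and the call becomes \emph{pending}.
From $\ret_i$ it moves to $ui$, where $u$ is the latest pending call, which is thereby \emph{completed}.
We require that this move is always defined.
Winning is defined as for game trees.
Safety lets us trade ground parameters for calls.

\begin{lemma}\label{lem:lower}
Let $G$ be a safe deterministic scheme of order at most $k$, $k\geq1$, that generates a game tree.
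One can construct in polynomial time a safe deterministic scheme $G\dn$ of order at most $k-1$, with $w_j(G\dn)\leq w_{j+1}(G)$, that generates a call tree of width $w_0(G)$ over the same set $C$ of colors.
Player~$\Diamond$ wins one tree iff she wins the other.
\end{lemma}

\paragraph{The Summary Game.}
To remove the calls, we let $\Diamond$ predict how each call will return.
This alone would miss the cost accumulated during a long sequence of returns.
She therefore also predicts what happens between the return of the call and the return of its caller.
These predictions form a word of slices, whose cost she has to bound as well.

Let $X=[m]\times C$ be the set of \emph{outcomes}.
For $R\subseteq X$ and $e\in C$, let $R/e=\{(i,e')\mid(i,e\sqcup e')\in R\}$.
A position of the \emph{summary game} is a triple $(u,c,R)$.
Here $u$ is a node of the call tree, $c$ is the join of the colors seen since the current call was entered, and $R\subseteq X$ is a \emph{claim}.
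A pair $(i,e)\in R$ permits a return through $\ret_i$ after seeing further colors with join $e$.
The game starts at the root with $c=0$ and $R=\emptyset$.
\begin{itemize}
\item At a game terminal of color $e$, the owner picks a child $u'$. The play sees $e$ and moves to $(u',c\sqcup e,R/e)$.
\item At $\ret_i$ the play ends. The position counts as a leaf of $\Box$ if $(i,0)\in R$, and as a leaf of $\Diamond$ otherwise.
\item At $\call_r$, Player~$\Diamond$ declares a set $R'\subseteq[r]\times C$ and, for each $x=(i,e)\in R'$, a set $R_x\subseteq R/e$.
Player~$\Box$ may \emph{skip} the call with some $x=(i,e)\in R'$. Then the play sees $e$ and moves to $(ui,c\sqcup e,R_x)$.
Otherwise he \emph{enters} it. Then the play moves to $(u0,0,R')$ and emits the slice
\[
\bigl\{\,\bigl((j,\,c\sqcup e\sqcup e'),\ \lab(e'),\ x\bigr)\ \bigm|\ x=(i,e)\in R',\ (j,e')\in R_x\,\bigr\}.
\]
\end{itemize}
A play is $N$-winning if it is so in the sense of game trees and the word of emitted slices has cost at most $N$.

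\begin{proposition}\label{prop:summary}
Player~$\Diamond$ wins a call tree iff she wins its summary game.
\end{proposition}

The condition on slices can be handed to the automaton of Lemma~\ref{lem:det}.

\begin{lemma}\label{lem:transducer}
In time $2^{\poly(m+d)}$ one can construct a transducer that maps every call tree of width $m$ to a game tree with labels and priorities at most $\poly(m+d)$.
Player~$\Diamond$ wins one tree iff she wins the other.
\end{lemma}

\paragraph{Complexity.}
One round of Lemmas~\ref{lem:lower}, \ref{lem:transducer}, and~\ref{lem:product} is exponential only in $w_0$ and $d$.
To exploit this, call a safe deterministic scheme over game terminals \emph{$(k,n)$-small} if its order is at most $k$, its labels and priorities are at most $n$, its size is at most $\exp_k(n)$, and $w_j\leq\exp_j(n)$ for all $j$.

\begin{theorem}\label{thm:small}
For $k\geq1$, one can decide in time $\exp_k(\poly(n))$ whether Player~$\Diamond$ wins the tree generated by a $(k,n)$-small scheme.
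\end{theorem}

A \emph{one-way alternating B-automaton} is an alternating parity tree automaton in which every move to a child carries an action on counters.
It accepts a tree if the existential player can satisfy the parity condition while keeping the counters below some bound.

\begin{corollary}\label{cor:safe}
For $k\geq1$, model checking safe order-$k$ schemes against one-way alternating B-automata with hierarchical counters is $k\EXP$-complete.
\end{corollary}

\section{Solving Higher-Order Boundedness Games}\label{sec:solve}

We instantiate the framework.
Consider a game of size $n$ whose scheme has order at most $k$ and is safe for $A$.
Let $\Reach_N(w)$ be the set of states that $A$ reaches from $q_0$ by a run on $w$ of cost at most $N$.

\paragraph{Evaluating Neutral Terms.}
Once the play reaches a neutral term, no counter is incremented again.
All that matters about the term is then the family $\Phi$ of those sets $P\subseteq Q$ for which $\Diamond$ can ensure that the rest of the word is accepted from some state in $P$.
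This family is upward closed, so it is a monotone Boolean function of the states.
It is the value of the term in the optimized domain of~\cite{HMM17}.
We specialize the charged non-terminals to the values of their neutral arguments.

A \emph{letter tree} is a tree made of letters, choice nodes of arity one or two owned by either player, and leaves $[\Phi]$ with $\Phi\subseteq2^Q$ upward closed.
Player~$\Diamond$ wins it with bound $N$ if she can ensure that $\Reach_N(w)\in\Phi$ whenever the play reaches a leaf $[\Phi]$ after reading the word $w$.

\begin{lemma}\label{lem:neutral}
In time $\exp_{k+1}(\poly(n))$ one can construct a safe deterministic scheme of order at most $k$, with $w_j\leq\exp_{j+1}(\poly(n))$, that generates a letter tree.
For every $N$, Player~$\Diamond$ wins this tree with bound $N$ iff she wins the given game with bound $N$.
\end{lemma}

\paragraph{Selecting Runs.}
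Player~$\Diamond$ cannot commit to a single run of $A$, since she does not know the rest of the word.
Following~\cite{Bojanczyk15}, she selects a set of transitions at each letter.
These sets are slices over $Q$, so Lemma~\ref{lem:det} applies again.

\begin{lemma}\label{lem:runs}
In time $\exp_2(\poly(n))$ one can construct a transducer with $2^{\poly(n)}$ states that maps letter trees to game trees with labels and priorities at most $\poly(n)$.
Player~$\Diamond$ wins a letter tree with some bound iff she wins its image.
\end{lemma}

\paragraph{Complexity.}
Apply Lemma~\ref{lem:product} to the scheme of Lemma~\ref{lem:neutral} and the transducer of Lemma~\ref{lem:runs}.
As $k\geq1$, the result has size $\exp_{k+1}(\poly(n))$ and widths $w_j\leq\exp_{j+1}(\poly(n))$.
It is therefore $(k,2^{\poly(n)})$-small, and Theorem~\ref{thm:small} decides the game in time $\exp_{k+1}(\poly(n))$.
The instances in which all labels are $0$ are the inclusion games over arbitrary order-$k$ schemes, which are $(k+1)\EXP$-hard~\cite[Section~6]{HMM17}.
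This proves Theorem~\ref{thm:main}.

\section{Undecidability without Safety}\label{sec:undec}

We reduce from deterministic two-counter machines~\cite{Minsky67}.
Such a machine is \emph{bounded} if its counters stay bounded on the run from $(q_0,0,0)$.
This property is $\Sigma^0_1$-hard.
Indeed, after adding a third counter that counts steps, a machine is bounded iff it halts, and Minsky's encoding of three counters in two preserves boundedness and unboundedness.

\paragraph{The Scheme.}
For the moment, let $\mathit{Zero}\colon o$, $\mathit{Succ}\colon o\to o$, and $\out\colon o\to o\to o$ be symbols without rules.
We write $0$ for $\mathit{Zero}$ and $x^+$ for $\mathit{Succ}\ x$, and identify the resulting numerals with numbers.
The symbols $\wedge$ and $\vee$ are binary non-terminals, written infix, that rewrite to either argument.
Player~$\Box$ owns $\wedge$ and Player~$\Diamond$ owns $\vee$.
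The variable $f$ has kind $o\to o\to o$, and each of $p,r,s$ stands for two ground variables, as in $p=p_1\,p_2$.
We abbreviate
\[
\mathit{pos}(p)=f\;0\;p_2^+,\qquad
\mathit{more}(p)=f\;p_1^+\;0,\qquad
\mathit{off}(p,r)=f\;r_1\;p_2\ \vee\ f\;p_1^+\;r_2^+ .
\]
Think of the counter value $i$ as the pair $(i,n-i)$, and of $f$ as accepting the pairs of sum at most $n$.
The three terms then say that $p$ is positive, that $p$ is not the largest value, and that $r$ is not the successor of $p$.
The first two rules are
\begin{align*}
H\,f&=f\;0\;0\ \wedge\ H\,(I\,f), &
I\,f\,r&=f\,r\ \wedge\ \bigl(\mathit{pos}(r)\vee F_{q_0}\,f\,r\,r\bigr).
\end{align*}
If state $q$ increments the first counter and moves to $q'$, we add
\begin{align*}
F_q\,f\,p\,s&=\mathit{more}(p)\ \wedge\ H\,(E_q\,f\,p\,s),\\
E_q\,f\,p\,s\,r&=f\,r\ \wedge\ \bigl(\mathit{off}(p,r)\vee F_{q'}\,f\,r\,s\bigr).
\end{align*}
If $q$ moves to $q'$ when the first counter is zero, and otherwise decrements it and moves to $q''$, we add
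\begin{align*}
F_q\,f\,p\,s&=\bigl(\mathit{pos}(p)\vee F_{q'}\,f\,p\,s\bigr)\ \wedge\ H\,(E_q\,f\,p\,s),\\
E_q\,f\,p\,s\,r&=f\,r\ \wedge\ \bigl(\mathit{off}(r,p)\vee F_{q''}\,f\,r\,s\bigr).
\end{align*}
The rules for the second counter test and replace $s$ instead of $p$.
A halting state has the rule $F_q\,f\,p\,s=f\;0\;0$.
The scheme has order two, and its only unsafe arguments are the terms $E_q\,f\,p\,s$.

Every finite maximal play from $H\,\out$ ends in a term $\out\ r$ with $r\in\N^2$.
For $D\subseteq\N^2$, write $D\models t$ if Player~$\Diamond$ can ensure that every finite maximal play from $t$ ends in some $\out\ r$ with $r\in D$.

\begin{proposition}\label{prop:core}
The machine is bounded iff $D\models H\,\out$ for some finite set $D$.
\end{proposition}

\paragraph{From Numbers to Costs.}
To bound the length of the word, it now suffices to replace $\mathit{Zero}$, $\mathit{Succ}$, and $\out$ by $\$$, a letter $a$, and $\wedge$.
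For an arbitrary automaton we use the following lemma.

\begin{lemma}\label{lem:pump}
If $A$ is not limited, there are regular languages $U,V,W$ such that $A$ is bounded on $UV^xW$ for each $x\in\N$, but unbounded on $UV^*W$.
\end{lemma}

We let the numeral $x$ generate a word of $V^yW$ with $y\leq x$, chosen by $\Box$.
Bounding the cost then amounts to bounding the numerals, which gives Theorem~\ref{thm:dichotomy}.
The same scheme settles three related problems.

\begin{corollary}\label{cor:undec}
The following problems are undecidable.
\begin{enumerate}
\item Model checking order-two schemes against a fixed one-way alternating B-automaton with one counter and no resets.
\item The diagonal problem for trees~\cite{BCCP22} at order two: does a given non-deterministic scheme derive, for every $N$, a finite tree with at least $N$ letters $a$ on every branch?
\item Boundedness of a fixed cost automaton on the language of a word-generating scheme of order three, that is, $\BHOG$ with all non-terminals owned by $\Box$.
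\end{enumerate}
\end{corollary}

The order in the last item is also optimal.
Word-generating schemes of order two can be converted into safe ones with the same language~\cite{AMO05,AK16}, and then Theorem~\ref{thm:main} applies.
The second item shows that the method of~\cite{BCCP22} for computing downward closures of tree languages fails for unsafe schemes.
It does not decide whether these closures are computable.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:det}}

\begin{proof}
Call an infinite word of slices \emph{bad} if its graph has an infinite path on which the largest label occurring infinitely often is odd.
A B\"uchi automaton with $O(|Y|(d+1))$ states recognizes the bad words by guessing the label and a suffix of the path.
A B\"uchi automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities~\cite{Piterman07}.
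Let $\mathcal B$ be this automaton, with its priorities as outputs.
We number them so that a word is bad iff the largest output occurring infinitely often is odd.

The \emph{type} of a finite non-empty word is the set of all $(y,\ell,y')$ such that some path crosses the word from $y$ to $y'$ and has maximal label $\ell$.
There are finitely many types, and the type of a concatenation is determined by the types of its factors.
Fix a set of words and a number $n\geq2$.

Suppose the outputs have unbounded cost.
Then we find words with arbitrarily many positions such that the output between any two of them has the same odd maximum.
By Ramsey's theorem, we can choose $n+1$ such positions at which $\mathcal B$ is in the same state and between any two of which the infix has the same type $\tau$.
In particular, $\tau$ is idempotent.
Let $v$ be the prefix up to the first position and $u$ the infix between the first two.
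The output of $\mathcal B$ shows that $vu^\omega$ is bad.
A witnessing path visits the same $y$ at infinitely many borders between copies of $u$.
Hence the type of some power of $u$, which is $\tau$, contains $(y,\ell,y)$ with $\ell$ odd.
Concatenating such paths across the $n$ infixes shows that the word has cost at least $n$.

Conversely, suppose the words have unbounded cost.
Then we find paths with arbitrarily many positions such that the path has the same odd maximum between any two of them.
By Ramsey's theorem, we can choose $n+1$ of them at which the path is at the same $y$ and $\mathcal B$ is in the same state, and between any two of which the output has the same maximum $t$.
With $v$ and $u$ as before, $vu^\omega$ is bad.
So $t$ is odd, and the output has cost at least $n$.
\end{proof}

\section{Proofs for Section~\ref{sec:schemes}}

\subsection{Proof of Lemma~\ref{lem:product}}

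\begin{proof}
In every kind, recursively replace each argument by $|Z|$ consecutive copies of it.
This preserves order and homogeneity.
For each variable or non-terminal $h$ and each $z\in Z$, introduce a symbol $h_z$ of the new kind, and put
\[
(t\,s)_z=t_z\,(s_{z'})_{z'\in Z},\qquad
(f\,e_1\dots e_r)_z=\theta_{z,f}\bigl[\langle z',i\rangle\mapsto(e_i)_{z'}\bigr].
\]
The first clause applies when the head of $t$ is not a terminal.
If $F$ has right-hand side $e$, then $F_z$ has right-hand side $e_z$.
The initial symbol is $S_z$ for the initial state $z$.

The translation commutes with substitution.
So if a closed ground term $t$ rewrites to $f\,t_1\dots t_r$, then $t_z$ rewrites to $\theta_{z,f}[\langle z',i\rangle\mapsto(t_i)_{z'}]$.
Thus $t_z$ generates the image in state $z$ of the tree of $t$.
Each argument of positive order is some $s_z$ for an original argument $s$, and it contains only copies of the variables of $s$.
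Hence safety is preserved.
With sharing, each subterm has $|Z|$ translations, each of which adds polynomially many nodes.
\end{proof}

\section{Proofs for Section~\ref{sec:framework}}

\subsection{Proof of Lemma~\ref{lem:lower}}

\begin{proof}
By homogeneity, every kind has the form $\kappa=\kappa_1\to\dots\to\kappa_l\to o^r\to o$ with all $\kappa_i$ of positive order.
Put $\kappa\dn=\kappa_1\dn\to\dots\to\kappa_l\dn\to o$.
This lowers positive orders by one.
A rule $F\,\vec\varphi\,x_1\dots x_r=e$, where $x_1,\dots,x_r$ are the ground parameters, becomes $F\dn\,\vec\varphi\dn=e\dn$.
The right-hand side and its subterms in argument position are translated by
\begin{align*}
x_i\dn&=\ret_i,\\
(f\,e_1\dots e_j)\dn&=f\,e_1\dn\dots e_j\dn &&\text{for a terminal $f$},\\
(h\,\vec s\,)\dn&=h\dn\,\vec s\,\dn &&\text{for a term of order at least two},\\
(h\,\vec s\,e_1\dots e_j)\dn&=\call_{j+n}\,(h\dn\,\vec s\,\dn)\,e_1\dn\dots e_j\dn\,\ret_1\dots\ret_n &&\text{for a term of kind $o^n\to o$, $n\geq0$}.
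\end{align*}
Here $h$ is a non-terminal or a variable of positive order, the terms $\vec s$ have positive order, and the $e_i$ are ground.
By homogeneity, the cases are exhaustive.
An argument of order $j\geq1$ in $G\dn$ stems from an argument of order $j+1$ in $G$, so $G\dn$ is safe.
The bounds on size and widths are immediate.

For correctness, refine the ground kind of $G\dn$ into sorts $o_r$, letting $\kappa\dn$ end in $o_r$ for $\kappa$ as above.
Read $o_r$ as $o^r\to o$, so that $\kappa\dn$ is read as $\kappa$.
With $\vec y=y_1\dots y_r$, read the terminals at sort $o_r$ as
\begin{align*}
\ret_i&=\lambda\vec y.\,y_i,\\
f\,u_1\dots u_j&=\lambda\vec y.\,f\,(u_1\,\vec y)\dots(u_j\,\vec y),\\
\call_j\,u_0\,u_1\dots u_j&=\lambda\vec y.\,u_0\,(u_1\,\vec y)\dots(u_j\,\vec y).
\end{align*}
By induction on $t$, the term $t\dn$ is $\beta\eta$-equal to $t$ if $t$ has positive order, and to $\lambda x_1\dots x_r.\,t$ if $t$ is ground.
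If $t$ has no ground variables, the latter holds at every sort $o_r$.
This is what the last clause needs for $n>0$, where safety guarantees that the $e_i$ have no ground variables.

Under this reading, $G\dn$ is $G$ up to $\beta\eta$-equality.
By continuity of B\"ohm trees, the tree of $G$ is obtained by reading the terminals in the tree of $G\dn$ in this way and normalizing.
Head reduction performs exactly the call and return moves.
The sorts ensure that every return is defined, since the root has sort $o_0$.
As every right-hand side of $G$ starts with a terminal, head reduction always reaches a game terminal.
So the plays of the two trees correspond, up to inserting finitely many nodes of color $0$ between consecutive game terminals.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:summary}}

We prove the two directions separately.

\begin{lemma}
If $\Diamond$ has an $N$-winning strategy $\sigma$ in the call tree, she has an $(N+1)^d$-winning strategy in the summary game.
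\end{lemma}

\begin{proof}
Let $h$ be a finite play consistent with $\sigma$.
For odd $t$, let $\val(h)_t\leq N$ be the number of labels $t$ seen since the last larger label, or since the start if there is none.
We order the vectors $\val(h)$ lexicographically, with larger $t$ more significant.
Let $\Exit(h)$ be the set of all $(i,e)$ such that some extension of $h$, consistent with $\sigma$, ends in a leaf $\ret_i$ that completes the latest pending call of $h$, and the colors seen on the added part have join $e$.
This set is empty if no call is pending.

At position $(u,c,R)$, Player~$\Diamond$ maintains such a play $h$ ending in $u$, which she only ever extends.
The invariant has four parts.
The pending calls of $h$ are the calls entered so far.
The colors seen in the summary game form a contraction of those seen in $h$, up to zeros.
The join of the colors of $h$ since the latest pending call, or since the start, is $c$.
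Finally, $\Exit(h)\subseteq R$.

At a game terminal she follows $\sigma$, or copies the move of $\Box$ to $h$.
At $\ret_i$ we have $(i,0)\in\Exit(h)\subseteq R$, as required.
At a call $u$ she declares $R'=\Exit(h\cdot u0)$.
For $x=(i,e)\in R'$, let $H_x$ be the set of plays that witness $x\in R'$, each extended by the return to $ui$.
She picks $h_x\in H_x$ with $\val(h_x)$ maximal, and declares $R_x=\Exit(h_x)$.
This is legal, because $\Exit(h_x)\subseteq\Exit(h)/e\subseteq R/e$.
She continues with $h\cdot u0$ if $\Box$ enters, and with $h_x$ if he skips with $x$.
The invariant is preserved.
As $\sigma$ is $N$-winning, the conditions on leaves, priorities, and labels seen are met.

It remains to bound the cost of the slices.
For $x$ in the set $R'$ declared at the $n$-th entered call, put $\mu(x,n)=\val(h_x)$.
Consider an edge with label $\ell$ from $(x,n-1)$ to $(x',n)$.
By definition of the slice, the play $h_{x'}$ chosen at the $n$-th call has an extension $h'$, consistent with $\sigma$, that completes the enclosing call and whose added part has maximal label $\ell$.
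The enclosing call is the $(n-1)$-th entered one.
By the invariant, $h'$ belongs to the set $H_x$ of that call, and so $\mu(x,n-1)\geq\val(h')$.

Let $t\geq\ell$ be odd, and truncate all vectors to the components of index at least $t$.
Then $\val(h')\geq\mu(x',n)$, strictly if $\ell=t$.
Truncation preserves the lexicographic order.
Hence, along a path with labels at most $t$, the truncated $\mu$ never increases, and it decreases at every label $t$.
It takes at most $(N+1)^d$ values, which bounds the cost.
\end{proof}

\begin{lemma}
If $\Diamond$ has an $N$-winning strategy $\tau$ in the summary game, she has an $(N+2)^{2N+3}$-winning strategy in the call tree.
\end{lemma}

\begin{proof}
The following holds by backward induction along the play.
\begin{itemize}
\item[$(*)$] If a play consistent with $\tau$ passes through a position with claim $R$, afterwards enters no call, sees colors with join $e$, and ends in $\ret_i$, then $(i,e)\in R$.
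\end{itemize}

While playing in the call tree, $\Diamond$ maintains a finite summary play $g$ that is consistent with $\tau$ and ends in the current node.
At game terminals the two plays make the same move.
At a call she obtains a declaration from $\tau$ and lets $\Box$ enter.
At $\ret_i$, let $e$ be the join of the colors seen since the latest entered call.
By $(*)$, the outcome $(i,e)$ lies in the set $R'$ declared there.
She cuts $g$ back to this declaration and lets $\Box$ skip with $(i,e)$.

Thus the calls entered in $g$ are the pending calls of the real play.
Up to zeros, $g$ sees the colors of the real play, with every maximal completed call contracted.
If the real play ends in a leaf, so does $g$, and the leaf belongs to $\Box$.
If the real play is infinite, the plays $g$ converge to an infinite play consistent with $\tau$ that sees a contraction of it.
So the parity condition holds.

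To bound the cost, take a finite infix $J$ of the real play with odd maximal label $t$.
Call its positions with label $t$ \emph{marked}.
A \emph{frame} is the whole play, or the part of it from entering a call up to the matching return, or to the end if there is none.
The \emph{items} of a frame are its maximal proper subframes and its positions outside these.
Frames and positions form a tree in which the children of a frame are its items.
Let $\mathcal T$ be the finite subtree of the marked positions and their ancestors.
We bound the degree of $\mathcal T$ and the number of branching nodes on each path.

\emph{Degree.}
Consider the first and the last item of a frame that contain a marked position.
The items strictly between them lie inside $J$.
When the last of the two begins, $g$ has seen them consecutively, each as a single color.
At most $N$ of them can have maximal label $t$.
So the degree is at most $N+2$.

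\emph{Branching.}
Fix a marked position.
Let $f_0\supset\dots\supset f_s$ be the frames containing it, and let $g$ be the summary play at that moment.
For $j<s$, write $f_j=\alpha_j\,f_{j+1}\,\beta_j$, where $\beta_j$ is empty if $f_{j+1}$ never returns.
If $f_j$ branches in $\mathcal T$, then $\alpha_j$ or $\beta_j$ contains a marked position.

Let $j_0$ be least such that $\alpha_{j_0}$ contains a marked position, if there is one.
Then $\alpha_{j_0+1}\cdots\alpha_{s-1}$ lies inside $J$.
The play $g$ sees a contraction of this infix in which no contracted part meets two different $\alpha_j$.
Hence at most $N+1$ of the $\alpha_j$ contain a marked position.

Let $j_1$ be least such that $\beta_{j_1}$ contains a marked position, if there is one.
Then each $f_j$ with $j>j_1$ returns, say through $\ret_{i_j}$.
Let $x_j$ be the outcome consisting of $i_j$ and the join of $f_j$.
Now let $j_1<j<s$.
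The part $\beta_j$ lies inside $J$; let $e_j$ be its join.
When $f_{j+1}$ returns, the call is skipped with $x_{j+1}$, under the same declaration with which $g$ entered it.
Applying $(*)$ to $\beta_j$ gives $(i_j,e_j)\in R_{x_{j+1}}$.
The component $c$ at that declaration is the join of $\alpha_j$.
So the $(j+1)$-th slice of $g$ contains $(x_j,\lab(e_j),x_{j+1})$.
These edges form a path with labels at most $t$, and the label is $t$ whenever $\beta_j$ contains a marked position.
The path has cost at most $N$.
Hence at most $N+1$ of the $\beta_j$ contain a marked position.

Counting $f_s$ as well, each path of $\mathcal T$ has at most $2N+3$ branching nodes.
Therefore there are at most $(N+2)^{2N+3}$ marked positions.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transducer}}

\begin{proof}
Let $Y=X\cup\{\star\}$.
We associate a slice over $Y$ with each step of the summary game.
On $X$, it is the emitted slice, or $\{(x,0,x)\mid x\in X\}$ if none is emitted.
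In addition it contains $(\star,\ell,\star)$, where $\ell$ is the label seen, or $0$ if there is none.
The cost of the resulting word is the maximum of the two costs in the winning condition.

The states of the transducer consist of $c$, $R$, and a state of the automaton $\mathcal B$ from Lemma~\ref{lem:det}.
At each node it outputs the choices of the summary game, with at most $2^{|X|(|X|+1)}$ declarations at a call.
Each step is given one colored node, whose label is the output of $\mathcal B$ on the associated slice and whose priority is the one seen, or $0$.
The other nodes have color $0$.
Strategies in the output tree correspond to strategies in the summary game.
Lemma~\ref{lem:det}, applied to the plays of a strategy, shows that it is $N$-winning for some $N$ in one game iff it is in the other.
Proposition~\ref{prop:summary} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

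\begin{proof}
Apply Lemma~\ref{lem:lower}, and then Lemma~\ref{lem:product} with the transducer of Lemma~\ref{lem:transducer}, where $m,d\leq n$.
In time $\exp_k(\poly(n))$ we obtain a safe deterministic scheme of order at most $k-1$ with the same winner.
Its labels and priorities are at most $\poly(n)$, and $w_j\leq2^{\poly(n)}\exp_{j+1}(n)$.
For $k\geq2$ it is $(k-1,2^{\poly(n)})$-small, and the claim follows by induction.

For $k=1$ it has order zero, so it is a finite game graph with $2^{\poly(n)}$ vertices.
Replace the bound on the cost by the requirement that, on infinite plays, the largest label seen infinitely often is even.
Together with the parity condition, this is a Streett condition with $\poly(n)$ pairs.
Streett games with $v$ vertices and $s$ pairs are solvable in time $v^{O(s)}s!$, and the winner has a finite-memory strategy~\cite{PP06}.
This takes time $2^{\poly(n)}$.

The replacement preserves the winner.
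An $N$-winning strategy satisfies the new requirement.
Conversely, take the product of the graph with a finite-memory winning strategy for the Streett game.
It has no reachable cycle whose maximal label is odd.
Hence the cost of every play is at most the number of its vertices.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:safe}}

\begin{proof}
The scheme has one rule per non-terminal, but it may diverge, which is read as a leaf $\bot$.
Replace partially applied terminals by first-order non-terminals, and put a fresh unary terminal at the head of every rule.
Raise all priorities of the automaton by two.
Let it pass the fresh terminal without changing its state or counters, with priority $0$ if the state accepts $\bot$ and priority $1$ otherwise.
This preserves acceptance.
The acceptance game is now the image of the generated tree under a transducer of polynomial size, which unfolds the transition formulas.
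Lemma~\ref{lem:product} and Theorem~\ref{thm:small} give the upper bound.

The lower bound holds without counters.
Reachability games on order-$k$ pushdown automata are $k\EXP$-hard~\cite{CW07}, and these automata translate in polynomial time to safe order-$k$ schemes~\cite{KNU02}.
\end{proof}

\section{Proofs for Section~\ref{sec:solve}}

\subsection{Proof of Lemma~\ref{lem:neutral}}

\begin{proof}
Find a suitable annotation by exhaustive search, in exponential time.
Add a new initial symbol of kind $o$ that rewrites to $S$.
Merge the rules of each non-terminal under choice nodes of its owner.
Replace letters that occur without an argument by neutral or charged non-terminals with the rule $L_a\,x=a\,x$.
The scheme is now deterministic, and the game is played on its tree.

\emph{Values of neutral terms.}
Let $\mathcal D(\bar o)$ be the set of upward-closed families of subsets of $Q$, ordered by inclusion.
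At higher neutral kinds, take the monotone functions.
Interpret the choices of $\Diamond$ by union and those of $\Box$ by intersection, and put
\[
\sem{\$}=\{P\mid P\cap Q_f\neq\emptyset\},\qquad \sem a\,\Phi=\{P\mid\mathrm{post}_a(P)\in\Phi\},
\]
where $\mathrm{post}_a(P)$ is the set of $a$-successors of $P$.
Interpret the neutral non-terminals by the greatest fixed point of their rules.
For a closed term $t\colon\bar o$, we have $P\in\sem t$ iff $\Diamond$ can ensure that the word generated from $t$, if any, is accepted from a state in $P$.
Indeed, $\sem t$ is the meet of the values of the finite prefixes of its tree, with the top element at the cuts.
The set $P$ lies in such a value iff $\Diamond$ can avoid losing within the prefix.
By finite branching, she can do so for all prefixes iff she can do so forever.

For a kind of order $j$, the domain has at most $\exp_{j+2}(\poly(n))$ elements.
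Its height and the size of its elements are at most $\exp_{j+1}(\poly(n))$.
So the fixed point is computed in time $\exp_{k+1}(\poly(n))$, as in~\cite[Section~6]{HMM17}.

A word $w'$ generated from $t$ has no counted letter.
Hence $A(ww')\leq N$ iff $w'$ is accepted from a state in $\Reach_N(w)$.
It therefore suffices to generate the letter tree in which each branch is cut at its first neutral term $t$, and $t$ is replaced by the leaf $[\sem t]$.

\emph{Specialization.}
For a charged kind $\kappa$, let $I(\kappa)$ be the product of the domains of its neutral arguments.
Let $\delta_0=o$ and $\delta_{j+1}=\delta_j\to o$, and let $D_j\colon\delta_j$ be a dummy non-terminal that rewrites to an arbitrary leaf.
Obtain $\kappa^*$ from $\kappa$ by replacing each neutral argument of order $j$ by $\delta_j$, and each charged argument $\kappa'$ by $|I(\kappa')|$ copies of $\kappa'^*$.
Then $\kappa^*$ is homogeneous and has the order of $\kappa$.

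For each charged variable or non-terminal $h\colon\kappa$ and each $\iota\in I(\kappa)$, introduce $h_\iota\colon\kappa^*$.
An index $\nu$ of a non-terminal $F$ is a valuation of its neutral parameters.
Given $\nu$, translate the charged subterms of the rule of $F$ by $h^\iota=h_\iota$ and
\[
(t\,s)^\iota=
\begin{cases}
t^{(\sem s\nu,\,\iota)}\ D_j&\text{if $t$ expects a neutral argument of order $j$},\\
t^\iota\ (s^{\iota'})_{\iota'\in I(\kappa')}&\text{if $t$ expects a charged argument of kind $\kappa'$}.
\end{cases}
\]
Terminals at kind $o$ are kept and their arguments translated.
A neutral term $s$ used at kind $o$ becomes the leaf $[\sem s\nu]$.
This gives the right-hand side of $F_\nu$.
Since $\sem{-}$ is compositional, the translation commutes with the substitution of closed terms, and hence with rewriting.
So the new scheme generates the required letter tree.

An argument of positive order in the new scheme is a closed dummy, or a term $s^\iota$ for a charged argument $s$.
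The latter contains only copies of the charged variables of $s$.
Thus the scheme is safe.
The arguments of a kind $\kappa$ of order $j$ have order below $j$, so $|I(\kappa)|\leq\exp_{j+1}(\poly(n))$.
This gives the bounds on the widths and, with sharing, on the size.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:runs}}

\begin{proof}
A state of the transducer consists of a set $P\subseteq Q$, initially $\{q_0\}$, and a state of the automaton $\mathcal B$ for $Y=Q$.
All priorities are $0$.
Choice nodes are copied with color $0$.
At a letter $a$, Player~$\Diamond$ selects a possibly empty set of $a$-transitions that start in $P$.
Their targets become the new $P$, and the play sees the label that $\mathcal B$ outputs on the selected slice.
A leaf $[\Phi]$ becomes a leaf of $\Box$ if $P\in\Phi$, and a leaf of $\Diamond$ otherwise.

Suppose $\Diamond$ wins the image.
By Lemma~\ref{lem:det}, there is an $M$ that bounds the cost of all words of slices she selects.
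Every state in $P$ is reached from $q_0$ along selected transitions, so $P\subseteq\Reach_M(w)$ after reading $w$.
As the families $\Phi$ are upward closed, she wins the letter tree with bound $M$.

Conversely, suppose she wins the letter tree with bound $N\geq1$, and let $B=N+1$.
We use the scores of~\cite{CL08,Bojanczyk15}.
The empty run has score $0$.
Label $2i$ changes a score $s$ to $B^i\lfloor s/B^i\rfloor$, and label $2i-1$ changes it to $B^{i-1}(\lfloor s/B^{i-1}\rfloor+1)$.
Both updates are monotone.
The score of a run of cost at most $N$ is its counter valuation written in base $B$, so it is below $B^d$.
In the other direction, a run whose prefixes all have score below $B^d$ has cost below $B^d$.
Indeed, on an infix with labels at most $2i-1$, the number $\lfloor s/B^{i-1}\rfloor$ never decreases, and it increases at each label $2i-1$.

Player~$\Diamond$ follows her strategy at choice nodes and remembers a score for each state in $P$.
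At a letter, she computes for each target state the least score obtainable by a transition from $P$.
If it is below $B^d$, she selects one transition that attains it.
Every path in the selected slices is a suffix of a run from $q_0$ with all scores below $B^d$.
So the slices have bounded cost, and by Lemma~\ref{lem:det} so do the labels seen.
By monotonicity and induction on $w$, every run on $w$ of cost at most $N$ ends in a state of $P$ whose remembered score is at most that of the run.
Thus $\Reach_N(w)\subseteq P$, and $P\in\Phi$ at every leaf $[\Phi]$ that is reached.
\end{proof}

\section{Proofs for Section~\ref{sec:undec}}

\subsection{Proof of Proposition~\ref{prop:core}}

We prove the two directions separately, and treat only instructions on the first counter.
The second counter is symmetric.

\begin{lemma}
If the counters of the machine never exceed $n$, then $\Delta\models H\,\out$ for $\Delta=\{(x,y)\mid x+y\leq n\}$.
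\end{lemma}

\begin{proof}
A pair $p$ \emph{fits} $i\in\{0,\dots,n\}$ if $p\leq(i,n-i)$ componentwise.
Every pair in $\Delta$ fits some number.
Suppose $p$ fits $i$ and $r$ fits $l$.
Then the pair passed to $f$ lies in $\Delta$ in the following cases:
for $\mathit{pos}(p)$ if $i>0$, for $\mathit{more}(p)$ if $i<n$, for the first disjunct of $\mathit{off}(p,r)$ if $l\leq i$, and for its second disjunct if $l\geq i+2$.

Call $(q,p,s)$ \emph{valid} if the run contains a configuration $(q,i,j)$ such that $p$ fits $i$ and $s$ fits $j$.
The \emph{good continuations} are defined inductively.
They are $\out$ and, for good $f$ and valid $(q,p,s)$, the terms $I\,f$ and $E_q\,f\,p\,s$.
The \emph{good positions} are $H\,f$, $f\,r$, and $F_q\,f\,p\,s$, where $f$ is good, $r\in\Delta$, and $(q,p,s)$ is valid.
It suffices to show that from every good position other than $\out\ r$, Player~$\Diamond$ can force the play to a further good position.
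Where $(q,p,s)$ occurs, let $(q,i,j)$ witness its validity.
\begin{itemize}
\item At $H\,f$, both conjuncts are good.
\item At $I\,f\,r$, the conjunct $f\,r$ is good. Let $r$ fit $l$. If $l>0$, then $\mathit{pos}(r)$ is good, and otherwise $F_{q_0}\,f\,r\,r$ is.
\item At $F_q\,f\,p\,s$, a halting state leads to the good position $f\;0\;0$. For other states, the conjunct $H\,(E_q\,f\,p\,s)$ is good.
For an increment we have $i+1\leq n$, so $\mathit{more}(p)$ is good.
For a test, $\mathit{pos}(p)$ is good if $i>0$, and otherwise $F_{q'}\,f\,p\,s$ is.
\item At $E_q\,f\,p\,s\,r$, the conjunct $f\,r$ is good. Let $r$ fit $l$.
For an increment, a disjunct of $\mathit{off}(p,r)$ is good unless $l=i+1$, in which case $F_{q'}\,f\,r\,s$ is good.
For a test, a disjunct of $\mathit{off}(r,p)$ is good unless $i=l+1$, in which case $F_{q''}\,f\,r\,s$ is good.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
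If $D\models H\,\out$ for a finite set $D$, then the machine is bounded.
\end{lemma}

\begin{proof}
Choose $D$ minimal under inclusion.
The rule for $H$ gives $(0,0)\in D$ and $D\models H\,(I\,\out)$.
We first show that recursive calls quantify universally over $D$.
\begin{itemize}
\item[$(\dagger)$] Let $K$ be $I\,\out$ or $E_q\,\out\,p\,s$ with $p,s\in\N^2$. If $D\models H\,K$, then $D\models K\,r$ for all $r\in D$.
\end{itemize}
Let $D'=\{r\mid D\models K\,r\}$.
Replacing $\out$ by $K$ turns plays from $H\,\out$ into initial parts of plays from $H\,K$.
Under a strategy witnessing $D\models H\,K$, such a part can only end in $K\,r$ if $r\in D'$.
Hence $D'\models H\,\out$.
From $K\,r$, Player~$\Box$ can move to $\out\ r$, so $D'\subseteq D$.
By minimality $D'=D$, which proves $(\dagger)$.

Let $m^0,\dots,m^n$ be the maximal elements of $D$ in the componentwise order.
They form an antichain, so we can list them with strictly increasing first and strictly decreasing second components.
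Every element of $D$ lies below one of them.
Consequently, none of the following pairs is in $D$, where $0\leq i<n$:
\[
(0,\ m^0_2+1),\qquad(m^n_1+1,\ 0),\qquad(m^{i+1}_1,\ m^i_2),\qquad(m^i_1+1,\ m^{i+1}_2+1).
\]
The first two exceed all of $D$ in one component.
An element $m^l$ above one of the last two would need both $l>i$ and $l\leq i$.
For $f=\out$, this means
\[
D\not\models\mathit{pos}(m^0),\qquad D\not\models\mathit{more}(m^n),\qquad D\not\models\mathit{off}(m^i,m^{i+1}).
\]

We show by induction along the run that every configuration $(q,i,j)$ satisfies $i,j\leq n$ and $D\models F_q\,\out\,m^i\,m^j$.
By $(\dagger)$ we have $D\models I\,\out\,m^0$.
As $\mathit{pos}(m^0)$ fails, $D\models F_{q_0}\,\out\,m^0\,m^0$.
Now assume the claim for $(q,i,j)$.
\begin{itemize}
\item If $q$ increments, then $D\models\mathit{more}(m^i)$, so $i<n$.
By $(\dagger)$, $D\models E_q\,\out\,m^i\,m^j\,m^{i+1}$.
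As $\mathit{off}(m^i,m^{i+1})$ fails, $D\models F_{q'}\,\out\,m^{i+1}\,m^j$.
\item If $q$ tests and $i=0$, then $\mathit{pos}(m^0)$ fails, so $D\models F_{q'}\,\out\,m^0\,m^j$.
\item If $q$ tests and $i>0$, then $(\dagger)$ gives $D\models E_q\,\out\,m^i\,m^j\,m^{i-1}$.
As $\mathit{off}(m^{i-1},m^i)$ fails, $D\models F_{q''}\,\out\,m^{i-1}\,m^j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pump}}

\begin{proof}
A \emph{product} is a concatenation of letters and starred regular expressions.
Its \emph{rank} is the multiset of the star heights of its starred factors.
Ranks are well-ordered by the multiset order.
By distributivity, an expression of star height $h$ is equivalent to a finite union of products whose factors have star height at most $h$.
Applied to an expression for $L(A)$, this yields a product that is contained in $L(A)$ and on which $A$ is unbounded.
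Take such a product of least rank.
It has a starred factor, because each single word of $L(A)$ has finite cost.
Write it as $UV^*W$.
For each $x$, the language $UV^xW$ is a finite union of products of smaller rank, all contained in $L(A)$.
So $A$ is bounded on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}
If $A$ is limited, then for all large $N$ we have $A(w)\leq N$ iff $w\in L(A)$.
The game is then the inclusion game for $L(A)$, which is decidable~\cite{HMM17}.

Otherwise, take $U,V,W$ from Lemma~\ref{lem:pump}; all three are non-empty.
From trimmed finite automata we obtain first-order non-terminals $G_U,G_V,G_W\colon o\to o$ with which $\Box$ prepends an arbitrary word of the respective language.
Complete the scheme of Section~\ref{sec:undec} by
\[
S=H\,K,\qquad K\,x\,y=G_U\,x\wedge G_U\,y,\qquad\mathit{Zero}=G_W\,\$,\qquad\mathit{Succ}\ x=x\wedge G_V\,x .
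\]
It has order two.
Let $g(x)$ be the supremum of $A$ on $\bigcup_{z\leq x}UV^zW$.
The function $g$ is finite, non-decreasing, and unbounded.

No letter is produced before the play reaches a term $K\,x\,y$.
From there only $\Box$ has choices, and the largest cost he can achieve is $g(\max(x,y))$.
Hence $\Diamond$ wins with bound $N$ iff $D_N\models H\,\out$, where $D_N=\{(x,y)\mid g(\max(x,y))\leq N\}$.
Each $D_N$ is finite, and each finite set is contained in some $D_N$.
By Proposition~\ref{prop:core}, $\Diamond$ wins with some bound iff the machine is bounded.
Membership in $\Sigma^0_1$ was noted in Section~\ref{sec:games}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:undec}}

\begin{proof}
Replace $\mathit{Zero}$, $\mathit{Succ}$, and $\out$ by $\$$, $a$, and $\wedge$, and start from the term that results from $H\,\out$.
By Proposition~\ref{prop:core}, Player~$\Diamond$ can bound the number of letters $a$ iff the machine is bounded.

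(1) Treat $\wedge$ and $\vee$ as terminals.
The scheme generates a tree whose infinite branches contain no $a$.
Take the one-state automaton with priority $0$ that branches universally at $\wedge$ and existentially at $\vee$, increments at $a$, and accepts at $\$$.
It accepts the tree iff the machine is bounded.

(2) Treat $\vee$ as a terminal, and keep $\wedge$ as a non-deterministic choice.
The finite trees derived are the strategy trees of $\Box$ in which all plays end.
Safety games are determined, so $\Diamond$ fails to win with bound $N$ iff $\Box$ can force a word with more than $N$ letters.
By K\"onig's lemma, the tree of such a strategy is finite.
Thus the instance of the diagonal problem is positive iff the machine is unbounded.

(3) In the scheme from (2), replace $o$ by $o\to o$ in all kinds, and apply both sides of each rule to a new ground parameter $z$.
Replace the terminals $\vee$, $a$, and $\$$ by non-terminals with the rules
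\[
\mathit{Cat}\ x\,y\,z=x\,(y\,z),\qquad\mathit{Succ}\ x\,z=a\,(x\,z),\qquad\mathit{Zero}\ z=\#\,z ,
\]
and apply the initial term to $\$$.
The resulting scheme has order three.
It generates the words $a^{n_1}\#\cdots a^{n_r}\#$ that list the numbers of letters $a$ on the branches of a tree from~(2).
A cost automaton computes $\min_i n_i$ by guessing one block and counting it.
It is bounded on the language iff the instance in~(2) is negative.
\end{proof}

\end{document}
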